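\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Lifetime of a molecular condensate under quantum Zeno control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how long phase noise can hold off the stimulated dissociation of a molecular Bose-Einstein condensate whose atomic fragments escape at a finite rate. The molecular field is kept quantized and depletable. For any detuning and any nonzero noise intensity and escape rate, we prove that the protection time of $N$ particles has a scaling exponent $0\le\alpha\le1$, fixed by an eigenvalue problem on a circle. On resonance, increasing noise takes the lifetime from $\ln N$, through a phase $N^\alpha$ with continuously varying $\alpha$, to $N$. In the middle phase the condensate survives although the undepleted-pump equations for the mean atom number are exponentially unstable.
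\end{abstract}
\maketitle

A Bose-Einstein condensate (BEC) of diatomic molecules that breaks up into bosonic atoms is the matter-wave counterpart of a parametric amplifier \cite{VYA}. Emitted pairs stimulate further emission, so that near resonance the condensate is depleted in a time that grows only logarithmically with its size. Bose-enhanced reactions between atomic and molecular condensates have been observed \cite{Chin}. Following related work on double-well condensates \cite{KKV}, Khripkov and Vardi \cite{KV} showed that strong phase noise slows dissociation through a quantum Zeno effect (QZE). Their analysis treats the molecules as an undepleted pump. The atomic population then still grows exponentially, at a reduced rate, and the approximation expires after a time of order $\ln N$.

Later work has gone in two directions. The noisy linear amplifier was found to have log-wide statistics, with averages dominated by rare events \cite{KVC,SC}. When damping is added to a dephased quadratic oscillator, its moments lose stability one after another \cite{Kang}, and power-law number distributions are known in other open bosonic systems \cite{Mok}. The nonlinear atom-molecule problem, with noise \cite{Shen,MD} or with loss \cite{Cui}, has been treated by mean-field theory, truncated moment hierarchies and numerics. To our knowledge, none of these studies determines the lifetime of the controlled condensate at large $N$.

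Here we obtain this lifetime without linearizing or truncating the dynamics. We add one ingredient to the model of Ref.~\cite{KV}, a finite escape rate for the free atoms. However small this rate is, sufficiently strong noise then protects the condensate for a time proportional to $N$. We also find that the stability of the mean atom number is not the criterion for long-lived protection, which sets in at a lower noise intensity.

Let $a$ and $b$ annihilate atoms and molecules, with $n=a^\dag a$ and $n_b=b^\dag b$. The system starts with $N/2$ molecules and no atoms. As in Ref.~\cite{KV}, time and rates are scaled with $g\sqrt{N/2}$, where $g$ is the atom-molecule coupling. The master equation $d\rho/d\tau=\cL\rho$ is defined by
\begin{align}
\cL\rho={}&-i[H,\rho]-4\gamma[n,[n,\rho]]\nonumber\\
&+\kappa\left(a\rho a^\dag-\tfrac12\{n,\rho\}\right),\label{master}\\
H={}&\chi n+\tfrac12(B+B^\dag),\quad B=\sqrt{2/N}\,a^{\dag2}b .\nonumber
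\end{align}
The detuning $\chi$, noise intensity $\gamma>0$ and escape rate $\kappa>0$ are held fixed as $N$ grows. The state stays block diagonal in the remaining particle number $M=n+2n_b$. For such states, Eq.~(\ref{master}) at $\kappa=0$ is exactly the master equation of Ref.~\cite{KV}. We characterize the decay by the time $T_L$ at which the $L$th atom escapes, and by the depletion $D(\tau)=1-2\av{n_b}/N$.

The answer is expressed through the linear amplifier whose gain $G=\sqrt v$ corresponds to a molecular fraction $v$. The $p$th moment of its classical, undamped intensity grows at the rate $\Lambda_v(p)$, the principal eigenvalue of
\begin{equation}
A_{v,p}=4\gamma\partial_\theta^2+(\chi-G\sin2\theta)\partial_\theta+2pG\cos2\theta
\label{A}
\end{equation}
on $\pi$-periodic functions. We use the standard facts that this eigenvalue is simple, analytic in $(v,p)$ and convex in $p$, and that it is the only one with a positive eigenfunction \cite{Arnold}. The adjoint $A_{v,p}^*$ has a corresponding positive eigenfunction $\psi_{v,p}(\theta)$, smooth in all variables.

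Since $A_{v,0}1=A_{v,-1}^*1=0$, we have $\Lambda_v(0)=\Lambda_v(-1)=0$. At $p=1$, let $\Lambda$ be the positive root of $U(\Lambda)=v$, where
\begin{equation}
U(x)=\frac{x\,[(x+16\gamma)^2+4\chi^2]}{4(x+16\gamma)}
\label{U}
\end{equation}
increases with $x\ge0$. The function $1+{\rm Re}[2Ge^{2i\theta}/(\Lambda+16\gamma-2i\chi)]$ is then a positive eigenfunction, so $\Lambda_v(1)=\Lambda>0$. Being analytic, convex and not affine, $\Lambda_v$ is strictly convex. Hence $\Lambda_v(p)/p$ increases strictly with $p$, passing through the Lyapunov exponent $\lambda_v=\Lambda_v'(0)$ at $p=0$. We set $u_c=U(\kappa)$ and define the continuous function
\begin{equation}
\alpha(v)=\begin{cases}
0,&\lambda_v\ge\kappa,\\
1,&v\le u_c,\\
\text{root of }\Lambda_v(p)/p=\kappa,&\text{otherwise.}
\end{cases}
\label{alpha}
\end{equation}
In the last case $0<\alpha(v)<1$.

Our results are as follows. In (i) and (ii), $N$ and $L$ tend to infinity with $L/N\to1-u$, where $0<u\le1$, and $\asymp$ means equality up to constant factors.

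(i) The mean lifetime obeys
\begin{equation}
\frac{\ln\E T_L}{\ln L}\longrightarrow\bar\alpha(u)\equiv\max_{u\le v\le1}\alpha(v).
\label{main}
\end{equation}
For $u=1$, also $\ln T_L/\ln L\to\alpha(1)$ in probability.

(ii) If $\lambda_v>\kappa$ throughout $[u,1]$, then $\E T_L\asymp\ln L$. If $u_c>1$, then $\E T_L\asymp L$.

(iii) For each $0<p<\alpha(1)$ there is a constant $C$ such that
\begin{equation}
D(\tau)\le C(1+\tau)N^{-p}
\label{depl}
\end{equation}
for all $N$ and $\tau$. The exponent cannot be improved, since $\liminf_N D(N^s)>0$ for every $s>\alpha(1)$. If $u_c>1$, then for all $N$ and $\tau$,
\begin{equation}
D(\tau)\le\frac{1+\kappa\tau}{2N(\sqrt{u_c}-1)} .
\label{explicit}
\end{equation}

The equation $\Lambda(\alpha)=\kappa\alpha$ is familiar from classical multiplicative noise, where it fixes a power-law tail \cite{Kesten,Nakao}. It suggests that bursts of $L$ atoms occur at a rate $L^{-\alpha}$. This picture is only a guide, because the bursts that matter deplete the pump and entangle it with the atoms. Our proof borrows from Baxendale \cite{Baxendale} the idea of building Lyapunov functions from the eigenfunctions of Eq.~(\ref{A}). We first derive some exact moment relations, then turn the eigenfunctions into operators of the full two-mode system, and finally use these operators to bound the lifetime from both sides. Throughout, $\nu=n+1$, and $c,C$ are positive constants independent of $N$, $L$, time and the initial state. Operator inequalities refer to the finite-dimensional space $M\le N$.

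It is useful to allow any initial state in a sector $M=M_0$, and to stop the evolution at the time $T$ when the number of escaped atoms $\ell=M_0-M$ reaches $L$. The stopped state obeys $d\rho/d\tau=\cL(P\rho)$, where $P$ projects onto $\ell<L$. Writing $\av{\cdot}_t$ for its averages, we have for any operator $X$
\begin{equation}
\av X_t-\av X_0=J[\cL^\dag X],\quad J[X]\equiv\int_0^t\!\Tr(XP\rho)\,d\tau .
\label{dynkin}
\end{equation}
Thus $J[1]=\E\min(T,t)$. Since $\cL^\dag\ell=\kappa n$,
\begin{equation}
\kappa J[n]=\av\ell_t\le L,\qquad \Prob(T\le t)\le\av\ell_t/L .
\label{budget}
\end{equation}
The choice $L=M_0+1$ gives back the unstopped evolution.

Direct commutation yields
\begin{align}
\cL^\dag n&=-\kappa n-i(B-B^\dag),\nonumber\\
\cL^\dag B&=-(\kappa+16\gamma-2i\chi)B+\frac iN\left[(2n+1)M-3n^2\right].\nonumber
\end{align}
The combination $Z=n+\sigma B+\bar\sigma B^\dag$, with $\sigma=-i/(\kappa+16\gamma-2i\chi)$, therefore satisfies
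\begin{equation}
\cL^\dag Z=-\kappa n+\frac{\kappa}{2u_cN}\left[(2n+1)M-3n^2\right].
\label{Z}
\end{equation}
Because $n_b\le N/2$, the Schwarz inequality gives $|\av B|^2\le\av n\av\nu$. Hence, for any $\delta>0$,
\begin{equation}
\cL^\dag n\le\delta^{-1}n+\delta\nu,\qquad\pm(Z-n)\le d\,(n+\tfrac12),
\label{schwarz}
\end{equation}
where $d=2|\sigma|<u_c^{-1/2}$. If $u_c>1$, we drop the term $-3n^2$ in Eq.~(\ref{Z}), use $M\le N$, and integrate to find
\begin{equation}
(1-d)\av n_t+\Big(1-\frac1{u_c}\Big)\av\ell_t\le\av Z_0+\frac d2+\frac{\kappa t}{2u_c}.
\label{stable}
\end{equation}
For the molecular initial state $\av Z_0=0$, and without stopping $ND=\av{n+\ell}$. This proves Eq.~(\ref{explicit}). With Eq.~(\ref{budget}) it also gives $\E T_L\ge cL$ when $u_c>1$.

Three further estimates hold for all parameters. First, suppose that $M_0-L\ge u_0N$ for a fixed $u_0>0$. On the range of $P$, Eq.~(\ref{Z}) gives $\cL^\dag Z\ge c-Cn$, so $J[1]\le C(L+\av\nu_0+\av\nu_t)$. By Eq.~(\ref{schwarz}), $\av\nu_t\le\av\nu_0+\delta^{-1}J[n]+\delta J[\nu]$. Taking $\delta$ small and using $J[\nu]=J[n]+J[1]$, we obtain
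\begin{equation}
J[\nu]+\av\nu_t\le C(L+\av\nu_0).
\label{apriori}
\end{equation}
In particular $\E T_L\le CL$.

Second, the identity $\cL^\dag[(L-\ell)n]=(L-\ell)\cL^\dag n-\kappa n(n-1)$ and the bound $\cL^\dag n\le2\nu$ give $\kappa J[n(n-1)]\le L\av n_0+2LJ[\nu]$. Therefore
\begin{equation}
J[\nu^2]\le C_1L\,(J[\nu]+\av\nu_0).
\label{second}
\end{equation}
This relation will keep the nonlinearity under control. It says that the atomic population cannot greatly exceed $L$ before $L$ atoms have escaped.

Third, for the molecular initial state, $\cL^\dag n\le2n+1$ implies $\av\ell\le\kappa e^{2\tau}/4$. Hence $T_L>\frac14\ln L$ with probability tending to one.

We now construct the Lyapunov operators. Let $\cL_\beta$ be the single-mode Liouvillian obtained by replacing $\sqrt{2/N}\,b$ with $\beta=Ge^{i\vartheta}$. Define
\begin{equation}
y=1-\cos x,\quad x=\bar ka+ka^\dag,\quad k=re^{i(\theta+\vartheta/2-\pi/4)} .\nonumber
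\end{equation}
The Hamiltonian moves the label $k$ according to $\dot k=i\chi k-i\beta\bar k$, and the noise diffuses its angle. Loss contracts $k$ at the rate $\kappa/2$ and damps $e^{ix}$ at the rate $\kappa r^2/2$. Thus
\begin{align}
\cL_\beta^\dag y&=\cK y+\tfrac12\kappa r^2(1-y),\nonumber\\
\cK&=A_{v,0}+(G\cos2\theta-\kappa/2)\,r\partial_r ,\nonumber
\end{align}
with $v=G^2$. Let $\cK^*$ be the adjoint of $\cK$ with respect to $d\mu=d\theta\,dr/r$, $0\le\theta<\pi$. It satisfies
\begin{equation}
\cK^*(r^{-2p}\psi_{v,p})=\epsilon_p\,r^{-2p}\psi_{v,p},\quad\epsilon_p=\Lambda_v(p)-\kappa p .
\label{eigen}
\end{equation}

We call a smooth function $m(G,r,\theta)\ge0$, $\pi$-periodic in $\theta$, a weight of order $p\in[0,1)$ under two conditions. It vanishes for $r\ge1$ and for $G$ outside a compact subset of $(0,\infty)$. In addition, it is $O(r^{-2p})$ together with its first two derivatives in $G$, $\theta$ and $\ln r$. For $F[m]=\int m\,y\,d\mu\ge0$, integration by parts gives
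\begin{equation}
\cL_\beta^\dag F[m]=F\!\left[\cK^*m-\tfrac12\kappa r^2m\right]+\tfrac12\kappa\!\int\! r^2m\,d\mu .
\label{linear}
\end{equation}
These formulas are understood between states of bounded particle number. There $y=O(r^2)$, so no boundary term arises at $r=0$.

To estimate the size of $F$, consider $S=\int_{r\le r_1}r^{-2p}y\,d\mu$ with $r_1=1$ or $1/2$. It is rotation invariant and hence diagonal in $n$. In a number state, $\av{x^2}=r^2(2n+1)$ and $\av{x^4}\le3\av{x^2}^2$. So $\av y\le\min(2,r^2\nu)$ always, and $\av y\ge r^2\nu/4$ when $r^2\nu\le1$. It follows that
\begin{equation}
S\le Cw_p(n),\qquad S\ge c\nu^p\ \text{ if }p>0,
\label{S}
\end{equation}
where $w_p(n)=(1+n)^p$ for $p>0$ and $w_0(n)=\ln(2+n)$.

The quantum pump is restored with molecular coherent states $|\zeta\rangle$, $\zeta=\beta\sqrt{N/2}$, as in hybrid quantum-classical representations \cite{Diosi}. For a family of atomic operators $F(\beta)$, let
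\begin{equation}
\widehat F=\int\frac{d^2\zeta}{\pi}\,F(\beta)\otimes|\zeta\rangle\langle\zeta| .\nonumber
\end{equation}
This map preserves operator inequalities and sends a $\beta$-independent operator to itself. Hence $0\le\widehat F\le Cw_p$ for $F=F[m]$. The products $b\widehat F$, $\widehat Fb$, $b^\dag\widehat F$ and $\widehat Fb^\dag$ correspond to $\zeta F$, $(\zeta-\partial_{\bar\zeta})F$, $(\bar\zeta-\partial_\zeta)F$ and $\bar\zeta F$. We thus have exactly
\begin{equation}
\cL^\dag\widehat F=\widehat{\cL_\beta^\dag F}+\widehat R,\quad
R=\frac iN\left[(\partial_{\bar\beta}F)a^{\dag2}-a^2\partial_\beta F\right].
\label{exact}
\end{equation}

The entire back-action on the pump is contained in $R$. A change of $\vartheta$ is a shift of $\theta$, so $\partial_{\bar\beta}F=F[m']$ with $|m'|\le Cr^{-2p}$ and $m'=0$ for $r\ge1$. We use $ya^{\dag2}=a^\dag ya^\dag+\bar k\sin x\,a^\dag$ and $\sin^2x\le2y$. The Schwarz inequality then gives, in any normalized state,
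\begin{equation}
|\av{ya^{\dag2}}|\le\tfrac12\av{a^\dag ya}+\tfrac32\av{aya^\dag}+\tfrac12r^2 .\nonumber
\end{equation}
Integrating against $|m'|$ and applying Eq.~(\ref{S}), we find
\begin{equation}
\pm\widehat R\le C\nu\,w_p(n)/N .
\label{R}
\end{equation}

We also need to know that $G^2$ is close to $M/N$. Given an interval $I\subset(0,1]$ bounded away from zero, let $0\le\varrho(G)\le1$ be smooth, compactly supported in $(0,\infty)$, and equal to one for $G^2$ in a neighborhood of the closure of $I$. The operator $\widehat\varrho$ is diagonal in $n_b$. In the state $n_b=j$, the variable $|\zeta|^2$ has mean and variance $j+1$. The mean square of $G^2-M/N$ is therefore at most $[8(j+2)+2n^2]/N^2\le C\nu/N$. By Chebyshev's inequality,
\begin{equation}
1-\widehat\varrho\le C\nu/N\quad\text{on sectors with }M/N\in I .
\label{window}
\end{equation}

Consider first the protection of the condensate. Fix $v_0\in(0,1]$ and $0<p<\alpha(v_0)$. Choose a small interval $I$ around $v_0$, and $\varrho$ such that $\epsilon_p\le-c$ on its support. Take $m=\varrho\,h(r)\,r^{-2p}\psi_{v,p}$, where the smooth cutoff $h\ge0$ equals one for $r\le1/2$ and zero for $r\ge1$. The region $r>1/2$ contributes a bounded operator to Eq.~(\ref{linear}), so Eqs.~(\ref{eigen}) and (\ref{S}) give $\cL_\beta^\dag F\le C-c\varrho\nu^p$. By Eqs.~(\ref{exact})--(\ref{window}),
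\begin{equation}
\cL^\dag\widehat F\le C-c\nu^p+C\nu^{1+p}/N\qquad(M/N\in I).
\label{super}
\end{equation}

The last term in Eq.~(\ref{super}) dominates when $n\sim N$, but Eq.~(\ref{second}) makes it harmless after integration over time. Put $V=2C_1L$. The elementary bounds $\nu\le V^{1-p}\nu^p+\nu^2/V$ and $\nu^{1+p}\le V\nu^p+V^{p-1}\nu^2$ give in turn
\begin{align}
J[\nu]&\le2V^{1-p}J[\nu^p]+\av\nu_0,\label{int1}\\
J[\nu^{1+p}]&\le2VJ[\nu^p]+V^p\av\nu_0 .\label{int2}
\end{align}
Let $|M_0/N-v_0|\le\eta_0$ and $L\le\eta_0N$, with $\eta_0>0$ a small constant. We insert Eq.~(\ref{super}) into Eq.~(\ref{dynkin}) and use $\widehat F\ge0$. The first term of Eq.~(\ref{int2}) is absorbed because $V/N$ is small. The second contributes at most $CN^{p-1}\av\nu_0\le C\av\nu_0^p$. Also $\av{\widehat F}_0\le C\av\nu_0^p$ by concavity. Hence $J[\nu^p]\le C(t+\av\nu_0^p)$, and Eqs.~(\ref{budget}) and (\ref{int1}) yield
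\begin{equation}
\Prob(T\le t)\le\frac{\av\ell_t}L\le C\,\frac{t+\av\nu_0^p}{L^p}.
\label{protect}
\end{equation}
Here we used $\av\nu_0/L\le(\av\nu_0/L)^p$ for $\av\nu_0\le L$. In the opposite case the bound is trivial.

With $v_0=1$ and the molecular initial state, Eq.~(\ref{protect}) gives the lower bounds in (i) for $u=1$. To obtain Eq.~(\ref{depl}), take $L=\lfloor\eta_0N\rfloor$. Stopping affects only the records with $T\le t$, so $D(t)\le\Prob(T\le t)+\av{\ell+n}_t/N$. Moreover $\av n_t\le2J[\nu]\le2\av\ell_t/\kappa+2t$. Equation (\ref{depl}) follows for large $N$, and for the remaining $N$ by enlarging $C$.

We next show that the protection lasts no longer than claimed. Let $I=[u_0,1]$, and suppose that some $q$ with $0<|q|<1$ satisfies $\Lambda_v(q)/q>\kappa$ on $I$. We may choose $\varrho$ so that $q\epsilon_q\ge c$ on its support. Let $\Phi$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$, and affine on $[1,\infty)$. For a small constant $r_0$, set
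\begin{align}
f&=(r/r_0)^{-2q}\,\psi_{v,q}/\psi_{v,0},\qquad\xi={\rm sgn}(q)\,(f-1),\nonumber\\
m&=\varrho\,\psi_{v,0}\,\Phi(\xi).\nonumber
\end{align}
Where $\xi>0$ we have $r\le Cr_0$, so $m$ is a weight of order $p=\max(q,0)$. In the same region $r^2\xi\le Cr_0^2f$. For $q>0$ this follows from $\xi\le f$. For $q<0$ it follows from $\xi\le1$ and $(r/r_0)^2\le C(r/r_0)^{2|q|}$.

The operator $\psi_{v,0}^{-1}\cK^*\psi_{v,0}$ annihilates constants, has leading part $4\gamma\partial_\theta^2$, and maps $f$ to $\epsilon_qf$. Using $\Phi''\ge0$ and $\Phi(\xi)\le\xi\Phi'(\xi)$, we get
\begin{equation}
\cK^*m-\tfrac12\kappa r^2m\ge\varrho\,\psi_{v,0}\,f\,\Phi'(\xi)\left(|\epsilon_q|-Cr_0^2\right)\ge0\nonumber
\end{equation}
for small $r_0$. The last term of Eq.~(\ref{linear}), which represents the vacuum noise that seeds dissociation, is at least $c\varrho$. Hence $\cL_\beta^\dag F\ge c\varrho$, and Eqs.~(\ref{exact})--(\ref{window}) give
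\begin{equation}
\cL^\dag\widehat F\ge c-C\nu\,w_p(n)/N\qquad(M/N\in I).
\label{sub}
\end{equation}
For the molecular initial state and $L\le(1-u_0)N$, Eq.~(\ref{dynkin}) then implies
\begin{equation}
cJ[1]\le C\av{w_p}_t+Cw_p(N)J[\nu]/N .\nonumber
\end{equation}
By Eq.~(\ref{apriori}), both $\av\nu_t$ and $J[\nu]$ are at most $CL$. Since $w_p$ is concave and positive, $\av{w_p}_t\le Cw_p(L)$ and $w_p(N)/N\le w_p(L)/L$. Letting $t\to\infty$, we arrive at
\begin{equation}
\E T_L\le Cw_p(L).
\label{upper}
\end{equation}

We apply this with $u_0$ slightly below $u$. Any $q\in(\bar\alpha(u),1)$ is allowed, which together with $\E T_L\le CL$ gives the upper bound in Eq.~(\ref{main}). If $\lambda_v>\kappa$ on $[u,1]$, a small negative $q$ is allowed and $\E T_L\le C\ln L$. This completes (ii). Markov's inequality completes (i) for $u=1$. For $s>\alpha(1)$, choose $u<1$ with $\bar\alpha(u)<s$. Then $\Prob(T_L>N^s)\to0$, so $\liminf D(N^s)\ge1-u$. This completes (iii).

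It remains to prove the lower bound in Eq.~(\ref{main}) for $u<1$ and $\bar\alpha(u)>0$. The difficulty is that a burst may carry the system past its most stable molecular fraction. We show that, with a probability independent of $N$, it instead arrives there with few free atoms. Fix $0<p<\bar\alpha(u)$ and $v_0\in(u,1)$ with $\alpha(v_0)>p$. Reduce $\eta_0$ so that $v_0-2\eta_0>u$. For a small $\eta>0$, call a state quiet if it lies in a single sector and has $\av n\le\eta N$. Let $\Theta(\rho)$ be the mean remaining time until $M$ falls to $N-L$. This is a positive linear functional, and it cannot increase under the evolution, stopped or not.

Start from a quiet state with $M_0>v_0N$ and wait until $\lceil\eta N\rceil$ atoms have escaped. By Eq.~(\ref{apriori}), the resulting state has $\av n\le C\eta N$. From this state compare two evolutions, the actual one $\rho$ and an auxiliary one $\rho'$. The latter has a fixed detuning $\chi'$ so large that its $u_c$ exceeds $2$. For any fixed $t_0$ and large $N$, Eq.~(\ref{stable}) shows that it loses on average at most $C_2\eta N$ further atoms up to time $t_0$. Here $C_2$ is independent of $\eta$ and $t_0$. Choose $t_0=4C_2/\kappa$. Since the mean loss equals $\kappa\int\av n\,d\tau$, there is a time $t_1\le t_0$ with $\Tr\,n\rho'(t_1)\le\eta N/4$.

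The noise can imitate this change of detuning. The dephasing in Eq.~(\ref{master}) is the average over a detuning $\chi+\sqrt{8\gamma}\,\dot W$, with $W$ a Brownian motion. Thus $\rho(t_1)=\E\rho^W$, where each $\rho^W$ is a normalized, block-diagonal state. The Cameron-Martin formula \cite{CM} gives $\rho'(t_1)=\E[Y\rho^W]$, with
\begin{equation}
Y=e^{\omega W(t_1)-\omega^2t_1/2},\qquad\omega=(\chi'-\chi)/\sqrt{8\gamma}.\nonumber
\end{equation}
Choose $Y_0$, depending only on $\omega$ and $t_0$, so that $\rho''=\E[Y1_{Y\le Y_0}\rho^W]$ has trace at least $3/4$. Then $\rho''\le\rho'(t_1)$ and $\rho''\le Y_0\rho(t_1)$. By the first inequality, the blocks of $\rho''$ with more than $4C_2\eta N$ further losses have total weight at most $1/4$. The same holds for the blocks that are not quiet. At least $1/4$ of the weight remains.

By the second inequality, $\Theta$ of the original quiet state is therefore at least $(4Y_0)^{-1}$ times the infimum of $\Theta$ over quiet states with
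\begin{equation}
\eta N\le M_0-M\le C_3\eta N,\qquad C_3=4C_2+2 .\nonumber
\end{equation}
Take $C_3\eta\le\eta_0$ and repeat this step until $M\le v_0N$. At most $\lceil1/\eta\rceil$ steps are needed, and they end in quiet states with $|M/N-v_0|\le\eta_0$. For small $\eta$, Eq.~(\ref{protect}) shows that from any such state the next $\lfloor\eta_0N\rfloor$ escapes take longer than $\eta N^p$ with probability at least $1/2$. Hence
\begin{equation}
\E T_L\ge\tfrac12(4Y_0)^{-\lceil1/\eta\rceil}\,\eta N^p\nonumber
\end{equation}
for large $N$. As $p<\bar\alpha(u)$ was arbitrary, Eq.~(\ref{main}) is proved.

The dependence on noise intensity is most transparent on resonance. For $\chi=0$ we have $\psi_{1,0}\propto\exp(\cos2\theta/8\gamma)$, so that \cite{SC}
\begin{equation}
\lambda_1=\frac{2I_1(1/8\gamma)}{I_0(1/8\gamma)},\nonumber
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions. This rate decreases from $2$ to $0$ as $\gamma$ grows. For any $0<\kappa<2$ there are thus two thresholds $\gamma_1<\gamma_2$, given by
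\begin{equation}
\lambda_1(\gamma_1)=\kappa,\qquad\gamma_2=\frac{4-\kappa^2}{16\kappa}.
\label{thresholds}
\end{equation}
Below $\gamma_1$, a small fixed fraction of the condensate is lost in a time of order $\ln N$. Above $\gamma_2$, the time is of order $N$. Between the thresholds the condensate stays intact up to the time $N^{\alpha(1)}$, in the sense of (iii), with an exponent that passes continuously from $0$ to $1$. Throughout this window the undepleted-pump value of $\av n$ grows exponentially, at the rate $\Lambda_1(1)-\kappa>0$. Extrapolating it would predict depletion after a time of order $\ln N$, which is wrong by a power of $N$.

In the QZE limit the exponent becomes elementary. Second-order perturbation theory about $4\gamma\partial_\theta^2$ gives $\Lambda_v(p)=vp(p+1)/(8\gamma)+O(\gamma^{-2})$ at fixed $\chi$ \cite{note}. Taking $\gamma\to\infty$ at fixed $\gamma\kappa$, after the large-$N$ limit, we obtain
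\begin{equation}
\bar\alpha(u)\to\min\left\{1,\ \max\left(0,\ \frac{8\gamma\kappa}u-1\right)\right\}.
\label{zeno}
\end{equation}
In terms of the unscaled noise intensity $\Gamma$ and escape rate $\kappa_0$, the control parameter is $8\gamma\kappa=16\Gamma\kappa_0/(g^2N)$. Power-law protection begins at half the noise intensity needed to stabilize the mean atom number. Since Eq.~(\ref{main}) also covers $1\ll L\ll N$, the exponent governs the counting record of escaping atoms in a single large condensate.

In summary, we have extended the early-time suppression found in Ref.~\cite{KV} to the whole lifetime of the condensate. That work inferred a factor $N/\log N$ between controlled and free dissociation from linearized dynamics. With atom escape, the same factor appears here as a proven ratio of lifetimes in the fully quantum model, between $\gamma>\gamma_2$ and $\gamma<\gamma_1$. The separation of typical from average growth noted in Refs.~\cite{KVC,SC} opens a whole phase between these regimes. In that phase we have determined the exponent of the lifetime, but not its prefactor, possible logarithmic corrections or its distribution. Elastic collisions, molecular loss and additional atomic modes lie outside the model treated here.

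\begin{thebibliography}{99}
\bibitem{note} At $\chi=\kappa=0$ this corresponds to $\av n=(e^{\tau/4\gamma}-1)/2$, as does adiabatic elimination in the moment equations of Ref.~\cite{KV}. The closed formula printed there has the same initial slope, but an exponent four times smaller.
\end{thebibliography}

\end{document}
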